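\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\QF}{\mathcal{Q}_{\mathrm F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Cc}{C^\infty_{\mathrm{cpt}}}
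\newcommand{\Cb}{C^\infty_b}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Av}{\mathrm{Av}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Sharp Regularity for Maximally Subelliptic Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove sharp estimates, up to a non-characteristic boundary, for the heat operators of the maximally subelliptic quadratic forms studied by Street. An operator of order $2\kappa$ gains $2\kappa$ derivatives in the Sobolev, H\"older, Besov, and Triebel--Lizorkin spaces adapted to the vector fields. It gains $2\kappa/m$ derivatives in the standard $L^p$-Sobolev, H\"older, and Besov spaces, where $m$ is the order of H\"ormander's condition. Both gains are optimal.
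\end{abstract}

\section{Introduction}\label{S:intro}

We determine the regularity, up to a non-characteristic boundary, of the heat operator $\sP=\partial_t+\sL$ of a maximally subelliptic quadratic form. The operator $\sL$ has order $2\kappa$ in vector fields satisfying H\"ormander's condition of order $m$. Its boundary conditions are encoded in the form and need not be of Dirichlet type. Street \cite{S3} proved that $\sP$ gains $\epsilon_0=\min\{1/2,1/m\}$ derivatives in the standard $L^2$-Sobolev spaces. Under the same hypotheses, we show that the true gain is $2\kappa/m$, that it also holds in $L^p$ and H\"older spaces, and that $\sP$ gains its full order in spaces adapted to the vector fields.

In the interior, estimates of this kind go back to Folland and Stein \cite{FS}, Folland \cite{Fo}, Rothschild and Stein \cite{RS}, and Helffer and Nourrigat \cite{HN}; the general theory is in \cite{Sbook}. At the boundary, Street has developed the geometry \cite{S1}, the function spaces \cite{S2}, the a priori estimates just mentioned \cite{S3}, and Gaussian bounds for the heat kernel \cite{S4}. Sharp regularity is set as a goal in \cite[Section 1.2]{S3}, and is not proved in these papers.

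Our main result is Theorem \ref{T:main}, which is local and allows systems. We first describe its consequences for scalar operators on a compact manifold.

Let $\fN$ be a compact smooth manifold with boundary, of dimension $n\ge2$, with a smooth positive density $\Vol$. Let $W_1,\dots,W_r$ be smooth real vector fields satisfying H\"ormander's condition of order $m$. We write $W^\alpha=W_{\alpha_1}\cdots W_{\alpha_k}$ for a word of length $|\alpha|=k$. Given $\kappa\ge1$ and smooth coefficients $a_{\alpha,\beta}$, put
\begin{equation}\label{E:QF}
\QF(f,g)=\sum_{|\alpha|,|\beta|\le\kappa}\langle W^\alpha f,a_{\alpha,\beta}W^\beta g\rangle_{L^2(\Vol)}.
\end{equation}
Choose a combination $X$ of the $W_j$ with smooth real coefficients, and a set $J\subseteq\{0,\dots,\kappa-1\}$. Let $\mathcal B$ consist of those $f\in C^\infty(\fN)$ with $X^jf|_{\partial\fN}=0$ for $j\in J$.

\begin{assumption}[Maximal subellipticity]\label{A:intro}
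There are $C_1,C_2\ge0$ with
\[
\sum_{|\alpha|\le\kappa}\|W^\alpha f\|_{L^2}^2\le C_1\Real\QF(f,f)+C_2\|f\|_{L^2}^2,\qquad f\in\mathcal B.
\]
\end{assumption}

The closure of $(\QF,\mathcal B)$ is then a sectorial form. Let $\sL$ be its m-sectorial operator \cite[Chapter 6]{Ka}. Let $\Omega$ be the union of the interior of $\fN$ with the part of $\partial\fN$ where $X$ is transversal.

Elements of $\Cc$ need not vanish on the boundary, and $\phi_1\prec\phi_2$ means that $\phi_2=1$ near $\supp\phi_1$. Every estimate in this paper includes the assertion that the left side is finite when the right side is. Let $C^\theta_W$ be the H\"older space for the Carnot--Carath\'eodory distance $\rho_W$ on $\fN$, or for $|t-t'|^{1/2\kappa}+\rho_W$ on $\R\times\fN$. In the next two results, $\bE$ is either $L^p$ with $1<p<\infty$, or $C_W^\theta$ with $0<\theta<1$.

\begin{corollary}[Maximal regularity]\label{C:heat}
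Let $\phi_1\prec\phi_2$ in $\Cc(\R\times\Omega)$. For $u\in L^2(\R;\Dom(\sL))$,
\[
\|\partial_t(\phi_1u)\|_{\bE}+\sum_{|\alpha|\le2\kappa}\|W^\alpha(\phi_1u)\|_{\bE}\le C\big(\|\phi_2\sP u\|_{\bE}+\|\phi_2u\|_{L^1}\big).
\]
\end{corollary}

\begin{corollary}[$L^p$ and Schauder estimates]\label{C:stat}
Let $\phi_1\prec\phi_2$ in $\Cc(\Omega)$ and let $k\ge0$ be an integer. For $f\in\Dom(\sL)$,
\[
\sum_{|\alpha|\le k+2\kappa}\|W^\alpha(\phi_1f)\|_{\bE}\le C\Big(\sum_{|\alpha|\le k}\|W^\alpha(\phi_2\sL f)\|_{\bE}+\|\phi_2f\|_{L^1}\Big).
\]
\end{corollary}

\begin{corollary}[Optimal subellipticity]\label{C:gain}
Let $\phi_1\prec\phi_2$ in $\Cc(\Omega)$, $s\ge0$, and $1<p<\infty$. In the standard Sobolev spaces,
\[
\|\phi_1f\|_{H^{s+2\kappa/m,p}}\le C\big(\|\phi_2\sL f\|_{H^{s,p}}+\|\phi_2f\|_{L^1}\big),\qquad f\in\Dom(\sL).
\]
The same holds in the Besov spaces $B^s_{p,q}$ for $s>0$ and $1\le p,q\le\infty$, and so in the H\"older--Zygmund spaces. The number $2\kappa/m$ cannot be increased if $\phi_1\ne0$ at a point where the commutators of length less than $m$ fail to span.
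\end{corollary}

\begin{example}
The form $\sum_j\langle W_jf,W_jg\rangle$ gives the Dirichlet ($J=\{0\}$) and Neumann ($J=\varnothing$) problems for $\sL=\sum_jW_j^*W_j$. Corollary \ref{C:stat} bounds every $W_iW_jf$ in terms of $\sL f$, in $L^p$ and in $C^\theta_W$, up to the non-characteristic boundary. On the Heisenberg group, Corollary \ref{C:gain} gains one derivative, where \cite{S3} gains one half.
\end{example}

Smoothness up to a non-characteristic boundary, with $L^2$ estimates, goes back to Kohn and Nirenberg \cite{KN} and Derridj \cite{De}. In particular, the principle that a stationary problem gains, in standard $L^2$-Sobolev spaces, twice what its form gains is due to \cite{KN}. Jerison \cite{Je} proved adapted Schauder estimates for the Dirichlet problem on the Heisenberg group. These were extended to classes of Carnot groups in \cite{BCC,CGS}, and to all Carnot groups by Banerjee, Garofalo, and Munive \cite{BGM}. To our knowledge, Corollary \ref{C:stat} is new for general H\"ormander vector fields even in the case of the Dirichlet sub-Laplacian. The lack of such estimates is noted in \cite{BT} and in the introduction of \cite{S2}.

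\subsection{Non-characteristic points}

A boundary point is non-characteristic if some $W_j$ is transversal to $\partial\fN$ there. These are exactly the boundary points which lie in $\Omega$ for some choice of $X$. The restriction to such points cannot be dropped, since even hypoellipticity can fail at a characteristic point \cite{Je}. As in \cite{S3}, we treat only homogeneous boundary conditions which come from a form.

\subsection{Outline of the proof}

We use the estimates of \cite{S3} at every Carnot--Carath\'eodory scale, as proposed there and as done for the heat kernel in \cite{S4}. We do not use the heat semigroup. It does not preserve smoothness uniformly for small times, because smooth data need not satisfy the boundary conditions.

Instead we use the space-time resolvent $R_\lambda=(\sP+\lambda)^{-1}$. At the scale $\delta\approx\lambda^{-1/2\kappa}$, the operator $\lambda R_\lambda$ preserves smoothness up to the boundary, and its high powers are smoothing. We split the data into Littlewood--Paley pieces. On the piece of scale $\delta$, we replace a fixed resolvent by its Taylor expansion about $\lambda\approx\delta^{-2\kappa}$. This gives a Littlewood--Paley decomposition \eqref{E:key} of the solution. Each piece is smooth at its own scale, so the loss of derivatives in \cite{S3} costs nothing. To reach the standard spaces, we apply the adapted estimates to a larger system satisfied by the tangential derivatives of the solution.

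\section{H\"ormander vector fields and function spaces}\label{S:spaces}

Let $\Omega$ be an open subset of a smooth manifold with boundary $\fN$, of dimension $n\ge 2$, with a smooth positive density $\Vol$. Smooth real vector fields $W_1,\dots,W_r$ on $\Omega$ satisfy \emph{H\"ormander's condition of order $m$} if their commutators of length at most $m$ span every tangent space; the $W_j$ themselves have length one. Functions take values in $\C^M$. The space $H^\kappa_W$ consists of those $f$ with $W^\alpha f\in L^2$ for $|\alpha|\le\kappa$, the derivatives being taken in the interior.

List these commutators as $Z_1,\dots,Z_\nu$, with lengths $d_1,\dots,d_\nu$, and put $Z_0=\partial_t$, $d_0=2\kappa$. For a word $\alpha$ in $\{0,\dots,\nu\}$ and $0<\delta\le1$, set
\[
\deg\alpha=\sum_id_{\alpha_i},\qquad(\delta Z)^\alpha=\delta^{\deg\alpha}Z^\alpha,\qquad|f|_{k,\delta}=\sum_{|\alpha|\le k}|(\delta Z)^\alpha f|,\qquad\delta_j=2^{-j}.
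\]
Note that $|f|_{k,\delta}$ is a function on $\R\times\Omega$. Let $\cV$ be one of the spaces of sequences of functions
\[
\ell^q(L^p)\quad(1\le p,q\le\infty),\qquad L^p(\ell^q)\quad(1<p<\infty,\ 1<q\le\infty).
\]

\begin{definition}\label{D:spaces}
For $s>0$ and an integer $k>s$, put
\[
\|f\|_{\sA^s}=\inf\Big\{\big\|\{2^{js}|f_j|_{k,\delta_j}\}_{j\ge0}\big\|_{\cV}:\ f=\sum_{j\ge0}f_j,\ f_j\in C^k\Big\}.
\]
We write $\sA^s=\sB^s_{p,q}$ if $\cV=\ell^q(L^p)$, and $\sA^s=\sF^s_{p,q}$ if $\cV=L^p(\ell^q)$. The adapted Sobolev spaces are $\sH^{s,p}=\sF^s_{p,2}$ and $\sH^{0,p}=L^p$.
\end{definition}

These are parabolic analogues of the spaces in \cite{Sbook,S2}, defined by approximation in the manner of Nikol'skii. In the setting of our theorem, Section \ref{S:LP} shows that they do not depend on $k$, and identifies $\sH^{s,p}$ and $\sB^s_{\infty,\infty}$ with the expected Sobolev and H\"older spaces.

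On a manifold we use these norms only for functions supported in a fixed compact set. By the Leibniz rule, multiplication by a smooth function is bounded on $\sA^s$. For the same reason, $\sA^s$ is unchanged if the $W_j$ are replaced by other generators of the same $C^\infty$-module.

We write $A^s=B^s_{p,q}$ or $F^s_{p,q}$, and $H^{s,p}=F^s_{p,2}$, for the standard spaces in which $\partial_t$ has order $2\kappa$. For $s\ge0$ they are defined near the boundary by restriction. We use their usual lifting, extension, and interpolation properties \cite{Am,Tr}.

For $s>0$, the space $A^s$ is given by Definition \ref{D:spaces} with the coordinate vector fields in place of the $W_j$; denote the corresponding quantity by $|f|^{\rm std}_{k,\delta}$. Indeed, for one inclusion take the $f_j$ to be the dyadic Fourier blocks $\Delta_jf$. For the other, extend each $f_j$ by a higher order reflection, and bound $|\Delta_if_j|$ by $\min\{1,2^{(j-i)k}\}$ times an average of $|f_j|^{\rm std}_{k,\delta_j}$. H\"ormander's condition gives $|f|^{\rm std}_{k,\delta^m}\lesssim|f|_{k,\delta}\lesssim|f|^{\rm std}_{k,\delta}$, and therefore
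\begin{equation}\label{E:embed}
A^s\subseteq\sA^s\subseteq A^{s/m},\qquad s>0.
\end{equation}

Finally, for $s<0$ we set
\[
\|f\|_{\sH^{s,p}}=\sup\{|\langle g,f\rangle|:g\in\Cc,\ \|g\|_{\sH^{-s,p'}}\le1\},
\]
and define $\|f\|_{H^{s,p}}$ in the same way. Here $g$ need not vanish at the boundary. On a manifold, $g$ is supported in a fixed compact neighborhood of the compact set under consideration.

\section{The main theorem}\label{S:main}

Keep the setting of Section \ref{S:spaces}. Let $\cQ$ be a closed, densely defined, sectorial form on $L^2(\fN,\Vol;\C^M)$, and let $\sL$ be its operator, so that $\cQ(f,g)=\langle f,\sL g\rangle$. Put $\sP=\partial_t+\sL$. Define $\QF$ on $\Omega$ by \eqref{E:QF}, with smooth $M\times M$ matrices $a_{\alpha,\beta}$. Write $x=(x',x_n)$, $Q^n(a)=(-a,a)^n$, and $Q^n_\ge(a)=Q^n(a)\cap\{x_n\ge0\}$. The following are the hypotheses of \cite[Section 3]{S3}.

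\begin{assumption}\label{A:main}
\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Dom(\cQ)$ contains the elements of $\Cc(\Omega)$ which vanish to infinite order on $\partial\fN$.
\item\label{A2} Every element of $\Dom(\cQ)$ is locally in $H^\kappa_W$ on $\Omega$.
\item\label{A3} $\cQ(f,g)=\QF(f,g)$ if $f,g\in\Dom(\cQ)$ and $f$ has compact support in $\Omega$.
\item\label{A4} Each point of $\Omega\cap\partial\fN$ is the origin of a chart $Q^n_\ge(1)\to\Omega$ with two properties. First, $\partial_{x_n}$ lies in the $C^\infty$-module generated by the $W_j$. Second, if $K\in\Cc(\R\times\R\times Q^n_\ge(1/2)\times Q^{n-1}(1/2))$ is scalar and independent of $x_n$ for small $x_n$, then
\[
u\mapsto\iint K(t,s,x,y')\,u(s,y',x_n)\,ds\,dy'
\]
maps $L^2(\R;\Dom(\sL))$ into $L^2(\R;\Dom(\cQ))$.
\end{enumerate}
\end{assumption}

Let $\cF_1=L^2(\R;\Dom(\sL))$ and $\cF_{N+1}=\{u\in\cF_N:\sP u\in\cF_N\}$. If $u\in\cF_N$, then $\sP^Nu\in H^{-1}(\R;L^2)$, so it can be paired with any $g\in\Cc(\R\times\Omega)$.

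\begin{theorem}\label{T:main}
Suppose Assumption \ref{A:main} holds. Let $N\ge1$ and $\phi_1\prec\phi_2$ in $\Cc(\R\times\Omega)$. Then
\begin{equation}\label{E:main}
\|\phi_1u\|_{\bB}\le C\big(\|\phi_2\sP^Nu\|_{\bA}+\|\phi_2u\|_{L^1}\big),\qquad u\in\cF_N,
\end{equation}
in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bB=\sH^{s,p}$ and $\bA=\sH^{s-2\kappa N,p}$, where $s\ge0$ and $1<p<\infty$;
\item $\bB=\sA^{s+2\kappa N}$ and $\bA=\sA^s$, where $s>0$ and $\sA$ is any of the scales $\sB_{p,q}$, $\sF_{p,q}$;
\item $\bB=H^{s,p}$ and $\bA=H^{s-2\kappa N/m,p}$, where $s\ge0$ and $1<p<\infty$;
\item $\bB=B^{s+2\kappa N/m}_{p,q}$ and $\bA=B^s_{p,q}$, where $s>0$ and $1\le p,q\le\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{S3} bounds $\|\phi_1u\|_{H^{s,2}}$, for integers $s\ge2\kappa$, by the norm of $\phi_2\sP^Nu$ in $H^{\max\{s-N\epsilon_0,0\},2}$, plus norms of $\phi_2u$ and of the intermediate powers $\phi_2\sP^ku$. It follows from case (c) with $p=2$, since $2\kappa/m\ge2\kappa\epsilon_0$.
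\end{remark}

The operator $\sP^N$ maps $\sA^{s+2\kappa N}$ to $\sA^s$, and $\sH^{2\kappa N,p}$ to $L^p$ (Section \ref{S:LP}). So for data in these spaces, (a) and (b) characterize the local regularity of $u$. The gain in (c) and (d) is also optimal, and this is so for each individual operator.

\begin{proposition}\label{P:optimal}
Suppose in addition that $\cQ(f,g)=\QF(f,g)$ when $g$ has compact support in $\Omega$, as is the case in the introduction. Suppose $\phi_1(t_0,x_0)\ne0$, and the commutators of length less than $m$ do not span at $x_0$. If \eqref{E:main} holds with $(\bA,\bB)=(H^{s,p},H^{s',p})$ for some $s,s'\ge0$, or with $(B^s_{p,q},B^{s'}_{p,q})$ for some $s,s'>0$, then $s'\le s+2\kappa N/m$.
\end{proposition}

\section{Reduction to a half-space}\label{S:model}

Let $\HH=\{x\in\R^n:x_n\ge0\}$ and $\XX=\R\times\HH$, with Lebesgue measure. We write $\|\cdot\|$ for the $L^2$ norm and $\Cb$ for the smooth functions which are bounded together with all their derivatives. A vector field is \emph{tangential} if it is a combination of $\partial_{x_1},\dots,\partial_{x_{n-1}}$.

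\begin{definition}\label{D:model}
A \emph{model problem} consists of the following data.
\begin{enumerate}[(i)]
\item The field $Y_0=\partial_{x_n}$ and smooth real tangential fields $Y_1,\dots,Y_r$ on $\R^n$. Together they satisfy H\"ormander's condition of order $m$, and they have constant coefficients outside a compact set. Put $\|f\|_{k,\delta}^2=\sum_{|\alpha|\le k}\|(\delta Y)^\alpha f\|_{L^2(\HH)}^2$, so that $\|\cdot\|_{\kappa,1}$ is the norm of $H^\kappa_Y(\HH)$.
\item A subspace $\Sigma\subseteq(\C^M)^\kappa$. Each $f\in H_Y^\kappa$ has Cauchy data $\gamma f=(\partial_{x_n}^lf(\cdot,0))_{0\le l<\kappa}\in L^2(\R^{n-1})$. Put $V=\{f\in H^\kappa_Y:\gamma f\in\Sigma\text{ a.e.}\}$.
\item A positive function $\sigma$ with $\sigma,\sigma^{-1}\in\Cb(\HH)$, and a form $\fa(f,g)=\sum_{|\alpha|,|\beta|\le\kappa}\langle Y^\alpha f,a_{\alpha,\beta}Y^\beta g\rangle$ with $\Cb$ matrix coefficients, such that for some $c>0$,
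\begin{equation}\label{E:garding}
c\|f\|_{\kappa,1}^2\le\Real\fa(f,f)+C\|f\|^2,\qquad f\in V.
\end{equation}
\end{enumerate}
Let $U\subseteq\XX$ be relatively open. We say that $Pu=f$ \emph{weakly on $U$} if $f$, $\partial_tu$, and $Y^\alpha u$ ($|\alpha|\le\kappa$) are in $L^2_{\rm loc}(U)$, if $\gamma u\in\Sigma$ a.e.\ on $U\cap\partial\XX$, and if
\[
\int\fa(v,u)\,dt+\langle v,\sigma\partial_tu\rangle=\langle v,\sigma f\rangle
\]
for all $v\in L^2(\R;V)$ with compact support in $U$.
\end{definition}

\begin{proposition}\label{P:model}
Suppose Assumption \ref{A:main} holds, and let $x_0\in\Omega$. There are a model problem and coordinates on a neighborhood $O\subseteq\HH$ of $x_0$ with the following properties. On $O$, the $Y_l$ and the $W_j$ generate the same module. If $u,\partial_tu\in\cF_1$, then $Pu=\sP u$ weakly on $\R\times O$.
\end{proposition}

We need a lemma which uses only parts (i) and (ii) of Definition \ref{D:model}. Let $J_\eta$ be a standard mollifier in the $x'$ variables. Fix $\chi\in\Cc([0,1/2))$ equal to $1$ near $0$. For $e=(e_l(x'))_{l<\kappa}$, set $\mathcal Re=\chi(x_n)\sum_lx_n^le_l/l!$, so that $\gamma\mathcal Re=e$.

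\begin{lemma}\label{L:basic}
Let $f\in H^\kappa_Y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\eta>0$ and $0<\delta\le1$, we have $\|f\|_{\kappa-1,\delta}\le\eta\delta^\kappa\|f\|_{\kappa,1}+C_\eta\|f\|$.
\item $J_\eta f\to f$ in $H^\kappa_Y$ as $\eta\to0$. Moreover, $V\cap\Cc(\HH)$ is dense in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The forward flow of each $Y_l$ preserves $\HH$. Taylor's formula along it gives $\|Y_lg\|\lesssim\tau\|Y_l^2g\|+\tau^{-1}\|g\|$ for $0<\tau\le1$. Hence $\|f\|_{k,1}^2\lesssim\|f\|_{k+1,1}\|f\|_{k-1,1}$, and so $\|f\|_{k,1}\lesssim\|f\|_{\kappa,1}^{k/\kappa}\|f\|^{1-k/\kappa}$. Multiply by $\delta^k$ and use Young's inequality.

(ii) This is Friedrichs' argument. Consider operators $f\mapsto\int b_\eta(x,y')f(x'+\eta y',x_n)\,dy'$, where $b_\eta$ is bounded in $\Cb$ and has fixed compact support in $y'$. They are uniformly bounded on $L^2$. The class is stable under commutation with $\partial_{x_n}$. It is also stable under commutation with a tangential field $c\cdot\partial_{x'}$: integrate by parts in $y'$, and note that $\eta^{-1}(c(x)-c(x'+\eta y',x_n))$ is uniformly smooth.

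Thus the iterated commutators of the $Y_l$ with $J_\eta$ are uniformly bounded on $L^2$. They tend to zero on $\Cc$, hence strongly. Since $[Y^\alpha,J_\eta]$ is a sum of such commutators composed on the right with shorter words, $J_\eta f\to f$ in $H_Y^\kappa$.

For the density statement, a cutoff which is independent of $x_n$ near $x_n=0$ reduces us to compactly supported $f\in V$. Then $J_\eta f$ lies in the standard space $H^\kappa$, and $\gamma J_\eta f$ is smooth with values in $\Sigma$. The function $J_\eta f-\mathcal R\gamma J_\eta f$ has zero Cauchy data, so it is an $H^\kappa$ limit of test functions supported in the interior.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:model}]
Suppose first that $x_0\in\partial\fN$. Work in the chart of \ref{A4}, and let $I=Q^n_\ge(1/2)$.

\emph{The vector fields.} The fields $\partial_{x_n}$ and $W_j-(W_jx_n)\partial_{x_n}$ generate the same module as the $W_j$. Extend the latter fields tangentially across $x_n=0$. H\"ormander's condition of order $m$ then holds on a ball $B_{4a}$ about $x_0$, with $B_{4a}\cap\HH\subseteq I$. Multiply the tangential fields by an element of $\Cc(B_{4a})$ equal to $1$ on $B_{3a}$. Append the fields $\psi\partial_{x_l}$, $l<n$, where $\psi=0$ on $B_a$ and $\psi=1$ off $B_{2a}$. This gives fields $Y_l$ as in Definition \ref{D:model}.

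\emph{The boundary conditions.} Let $\mathcal D$ be the space of elements of $\Dom(\cQ)$ supported in $\overline I$. By \ref{A2}, the closed graph theorem, and \ref{A3}, the form norm and the $H_W^\kappa$ norm are equivalent on $\mathcal D$. Thus $\mathcal D$ is closed in $H^\kappa_W$. By \ref{A1}, it contains every $g\in H^\kappa$ with compact support in $I$ and $\gamma g=0$.

Let $\Sigma$ be the span of the vectors $\int b\,\gamma f\,dx'$, where $f\in\Dom(\sL)$ and $b\in\Cc(Q^{n-1}(1/2))$ is scalar. Then
\begin{equation}\label{E:dom1}
\gamma f\in\Sigma\quad\text{a.e.\ on }Q^{n-1}(1/2),\qquad f\in\Dom(\sL).
\end{equation}
Apply \ref{A4} with $K=\vartheta(t)\vartheta(s)b_1(x')\chi(x_n)b(y')$ and $u=\vartheta(t)f$, for a nonzero real $\vartheta\in\Cc(\R)$. It shows that $b_1\chi h\in\mathcal D$, where $h(x_n)=\int b(y')f(y',x_n)\,dy'$. The function $b_1\chi h$ is in $H^\kappa$ and has Cauchy data $b_1\int b\,\gamma f$. By the preceding paragraph and linearity, $\mathcal Re\in\mathcal D$ for all $e\in\Cc(Q^{n-1}(1/2);\Sigma)$. The approximation in Lemma \ref{L:basic}(ii) now gives
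\begin{equation}\label{E:dom2}
f\in V,\ \supp f\subseteq B_a\quad\Longrightarrow\quad f\in\mathcal D.
\end{equation}

\emph{The form.} On $B_a\cap\HH$, write $\QF(f,g)=\sum\langle Y^\alpha f,a'_{\alpha,\beta}Y^\beta g\rangle$ with respect to Lebesgue measure. Choose $\sigma$ so that $d\Vol=\sigma\,dx$ there. Take smooth real $\chi_1,\chi_2$, independent of $x_n$ near $x_n=0$, with $\chi_1^2+\chi_2^2=1$, $\supp\chi_1\subseteq B_a$, and $\chi_1=1$ on a neighborhood $O$ of $x_0$. Put
\[
\fa(f,g)=\sum_{\alpha,\beta}\langle Y^\alpha f,\chi_1^2a'_{\alpha,\beta}Y^\beta g\rangle+\sum_{|\alpha|\le\kappa}\langle Y^\alpha f,\chi_2^2Y^\alpha g\rangle.
\]
If $f\in V$, then $\chi_1f\in\mathcal D$ by \eqref{E:dom2}, and
\[
\fa(f,f)=\cQ(\chi_1f,\chi_1f)+\|\chi_2f\|_{\kappa,1}^2+O(\|f\|_{\kappa,1}\|f\|_{\kappa-1,1}).
\]
The equivalence of norms on $\mathcal D$ and Lemma \ref{L:basic}(i) give \eqref{E:garding}. The statement about weak solutions follows from \eqref{E:dom1}, \eqref{E:dom2}, and \ref{A3}.

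If $x_0$ is an interior point, some $W_j(x_0)$ is nonzero. Choose coordinates with $W_j=\partial_{x_n}$ and $x_0=(0,\dots,0,1)$. Repeat the argument with $\Sigma=\{0\}$ and with $I$ a small cube about $x_0$. Now \eqref{E:dom2} follows from \ref{A1} and Lemma \ref{L:basic}(ii), and \eqref{E:dom1} is not needed.
\end{proof}

In Sections \ref{S:scaling}--\ref{S:std} we fix a model problem. By \eqref{E:garding} and Lemma \ref{L:basic}(i),
\begin{equation}\label{E:gardingscaled}
c\|f\|_{\kappa,\delta}^2\le\delta^{2\kappa}\Real\fa(f,f)+C\|f\|^2,\qquad f\in V,\quad0<\delta\le1,
\end{equation}
with constants independent of $\delta$.

\section{Scaling}\label{S:scaling}

Form the list $(Z_i,d_i)$ of Section \ref{S:spaces} from the $Y_l$, with $Z_0=\partial_t$ and $Z_1=\partial_{x_n}$. The spaces of that section, and \eqref{E:embed}, now make sense globally on $\XX$. The fields $Z_2,\dots,Z_\nu$ are tangential and span the tangential directions uniformly. Hence
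\begin{equation}\label{E:structure}
[Z_i,Z_l]=\sum_{k\ge2,\ d_k\le d_i+d_l}c_{il}^kZ_k,\qquad c_{il}^k\in\Cb(\R^n).
\end{equation}
This follows from the Jacobi identity when $d_i+d_l\le m$, and from the spanning property otherwise.

Let $\rho(z,y)$ be the infimum of those $\delta>0$ for which $z,y\in\R^{1+n}$ are joined in unit time by a path with velocity $\sum_ib_i\delta^{d_i}Z_i$, $|b_i|\le1$. This is a metric. Denote its balls by $\widetilde B(z,\delta)$, and set $B(z,\delta)=\widetilde B(z,\delta)\cap\XX$. Let $d=\max d_i$ and $\bQ(a)=(-a,a)^{1+n}$.

We use the theorem of Nagel, Stein, and Wainger \cite{NSW}, in the following uniform form (\cite[Section 4]{S11}; see also \cite{SS}). Suppose finitely many vector fields $X_i$ span $\R^{n-1}$ at every point and satisfy $[X_i,X_l]=\sum_kc_{il}^kX_k$, where the $X_i$ and $c_{il}^k$ lie in a given bounded subset of $\Cb$. Then for each $x'$ there is a smooth embedding $\Phi':Q^{n-1}(1)\to\R^{n-1}$ with $\Phi'(0)=x'$, such that the pullbacks of the $X_i$ are bounded in $\Cb$ and span uniformly. Here \emph{uniformly} means that the largest determinant formed from the fields is bounded below. The bounds depend only on $n$, the number of fields, and the given bounded set.

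Scaling maps at a non-characteristic boundary were constructed in \cite{S1}. We need them to be products, so we give the short derivation.

\begin{lemma}\label{L:charts}
For $z=(t,x',x_n)\in\XX$ and $0<\delta\le1$, there is an embedding $\Phi=\Phi_{z,\delta}:\bQ(1)\to\R^{1+n}$,
\[
\Phi(\zeta_0,\zeta',\zeta_n)=(t+\delta^{2\kappa}\zeta_0,\ \Phi'(\zeta'),\ x_n+\delta\zeta_n),\qquad\Phi(0)=z,
\]
such that the following hold uniformly in $z$ and $\delta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The fields $\widehat Z_i=\Phi^*(\delta^{d_i}Z_i)$ are bounded in $\Cb$ and span uniformly.
\item $d\Phi$ is bounded in $\Cb$, and $|\det d\Phi|=|\det d\Phi(0)|\,h(\zeta')$ with $\log h$ bounded in $\Cb$.
\item $\widetilde B(z,ca\delta)\subseteq\Phi(\bQ(a))\subseteq\widetilde B(z,Ca^{1/d}\delta)$ for $0<a\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the cited theorem to the fields $\delta^{d_i}Z_i(\cdot,x_n)$, $i\ge2$. This gives (i) on the slice $\zeta_n=0$. There each $\partial_{\zeta_l}$ is a combination of the $\widehat Z_i$ with coefficients bounded in $\Cb$, so $d\Phi$ is bounded in $\Cb$.

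By \eqref{E:structure}, the fields $\widehat Z_i$, $i\ge2$, solve the linear system
\[
\partial_{\zeta_n}\widehat Z_i=\sum_k\delta^{1+d_i-d_k}(c_{1i}^k\circ\Phi)\widehat Z_k.
\]
Its fundamental matrix and the inverse matrix are bounded in $\Cb$, and (i) follows. The identity $\widehat Z_i\log h=(\delta^{d_i}\operatorname{div}Z_i)\circ\Phi-\operatorname{div}\widehat Z_i$ completes (ii). For (iii), pull admissible paths back to $\bQ(1)$, and push line segments forward.
\end{proof}

The set $\Phi^{-1}(\XX)$ is a box containing the upper half of $\bQ(1)$. So Lemma \ref{L:charts} shows that $|B(z,\delta)|$ is doubling for small $\delta$. For $\delta\gtrsim1$ we have $|B(z,\delta)|\approx\delta^{n+2\kappa}$, because the spatial fields of degree at least $2$ have compact support. Thus $(\XX,\rho)$ is a space of homogeneous type, and $|\det d\Phi_{z,\delta}|\approx|B(z,\delta)|$. Fix $n_0$ with $|B(z,a\delta)|\lesssim a^{n_0}|B(z,\delta)|$ for $a\ge1$.

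In the chart, $|g|_{k,\delta}$ is comparable to $\sum_{|\mu|\le k}|\partial^\mu(g\circ\Phi)|$. The Euclidean mean value, Sobolev, and interpolation inequalities on a box therefore give, with $B=B(z,C\delta)$,
\begin{align}
|g(z)-g(y)|&\lesssim\delta^{-1}\rho(z,y)\sup_B|g|_{1,\delta}\qquad\text{if }\rho(z,y)\le\delta,\label{E:mvt}\\
|g|_{k,\delta}(z)&\lesssim|B|^{-1}\int_B|g|_{k+n+2,\delta},\label{E:sob}\\
|g|_{k-1,\delta}(z)&\le\eta\sup_B|g|_{k,\delta}+C_\eta|B|^{-1}\int_B|g|.\label{E:interp}
\end{align}
For \eqref{E:mvt}, use the chart whose scale is comparable to $\rho(z,y)$.

Let $\cT_j$ be the operator on $\XX$ with the symmetric kernel
\[
\cT_j(z,y)=\big(|B(z,\delta_j)|+|B(y,\delta_j)|\big)^{-1}\big(1+2^j\rho(z,y)\big)^{-n_0-2}.
\]
Schur's test and the Fefferman--Stein inequality on spaces of homogeneous type \cite{GLY} give
\begin{equation}\label{E:FS}
\|\{\cT_jg_j\}\|_{\cV}\lesssim\|\{g_j\}\|_{\cV}.
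\end{equation}

\section{Littlewood--Paley theory}\label{S:LP}

Call a sequence $\{E_j\}_{j\ge0}$ a \emph{smoothing family} if the kernels $E_j(z,y)$ are smooth on $\XX\times\XX$, are supported where $\rho(z,y)\lesssim\delta_j$, vanish for $y$ near $\partial\XX$, and satisfy
\[
|(\delta_jZ_z)^\alpha(\delta_jZ_y)^\beta E_j(z,y)|\le C_{\alpha,\beta}|B(z,\delta_j)|^{-1}.
\]
This class is stable under composition with $\delta_j^{d_i}Z_i$ on either side, since integration by parts in $y$ produces no boundary term. Also $|E_jf|_{k,\delta_j}\lesssim\cT_j|f|$ for every $k$. The next construction is modeled on those of \cite{Sbook,S2}. The use of one-sided kernels follows Rychkov \cite{Ry}.

\begin{lemma}\label{L:LP}
For each $k_0$ there is a smoothing family $S_j$ with $S_j1=1$ and the following property. For every $k\le k_0$, the operators $D_0=S_0$ and $D_j=S_j-S_{j-1}$ satisfy
\begin{equation}\label{E:cancel}
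D_j=\sum_{|\alpha|\le k}\delta_j^{k-|\alpha|}E_{j,\alpha}(\delta_jZ)^\alpha
\end{equation}
for some smoothing families $E_{j,\alpha}$.
\end{lemma}

\begin{proof}
Put $\Gamma_j(\tau,z)=\exp(\tau_\nu\delta_j^{d_\nu}Z_\nu)\circ\cdots\circ\exp(\tau_0\delta_j^{d_0}Z_0)(z)$. Let $b_j(\tau,y)$ be bounded in $\Cb$, with $\tau$-support in a fixed compact subset of $(0,a)^{1+\nu}$. We claim that, if $a$ is small,
\begin{equation}\label{E:flowop}
f\mapsto\int\big(b_j(\tau,\cdot)f\big)(\Gamma_j(\tau,z))\,d\tau
\end{equation}
is a smoothing family. In a chart $\Phi_{z_0,\delta_j}$, the map $\Gamma_j$ is uniformly smooth for small $\tau$ and for $z$ near $z_0$. Its $\tau$-derivatives at $\tau=0$ are the $\widehat Z_i$. So, uniformly, we can replace $1+n$ of the variables $\tau_i$ by the coordinates of $\Gamma_j$. Integrating out the other variables gives the kernel bounds. The last coordinate of $\Gamma_j$ is $x_n+\tau_1\delta_j$, so the kernel vanishes for $y$ near $\partial\XX$. This proves the claim.

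Take $\varphi\in\Cc((0,2^{-d}a))$ with integral $1$ and vanishing moments of orders $1,\dots,k_0$. Let $S_j$ be \eqref{E:flowop} with $b_j=\prod_i\varphi(\tau_i)$. Then $S_{j-1}$ is given by the same formula, with the same $\Gamma_j$, and with $\varphi_i(\tau_i)=2^{-d_i}\varphi(2^{-d_i}\tau_i)$ in place of $\varphi(\tau_i)$. Each $\varphi-\varphi_i$ is the $k$th derivative of an element of $\Cc((0,a))$. By telescoping,
\[
\prod_i\varphi(\tau_i)-\prod_i\varphi_i(\tau_i)=\sum_i\partial_{\tau_i}^k\psi_i(\tau),\qquad\psi_i\in\Cc((0,a)^{1+\nu}).
\]

Now $\partial_{\tau_i}(f\circ\Gamma_j)=(Z_i'f)\circ\Gamma_j$, where $Z_i'$ is the push-forward of $\delta_j^{d_i}Z_i$ by the flows with indices $i+1,\dots,\nu$. The field $Z_i'$ does not depend on $\tau_i$, so $\partial_{\tau_i}^k(f\circ\Gamma_j)=((Z_i')^kf)\circ\Gamma_j$. By \eqref{E:structure}, the push-forwards of the $\delta_j^{d_l}Z_l$ along one of these flows solve a linear ODE with coefficients bounded in $\Cb$. Thus $Z_i'=\sum_lc_l\delta_j^{d_l}Z_l$, with $c_l(\tau,y)$ bounded in $\Cb$ for bounded $\tau$. Each derivative which falls on a coefficient contributes a factor $\delta_j$, so
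\[
(Z_i')^k=\sum_{|\alpha|\le k}\delta_j^{k-|\alpha|}c_\alpha(\delta_jZ)^\alpha,
\]
with $c_\alpha$ bounded in the same way. Integrating by parts in $\tau_i$ and using the claim gives \eqref{E:cancel} for $j\ge1$. The case $j=0$ is trivial.
\end{proof}

In each argument below, $k_0$ is chosen large enough. Since $S_j1=1$, we have $S_jf\to f$ in $L^p$ for $f\in L^p$, $p<\infty$, and boundedly a.e.\ for $f\in L^\infty$.

\begin{proposition}\label{P:LP}
For $s>0$ and every integer $k'>s$, we have $\|f\|_{\sA^s}\approx\|\{2^{js}|D_jf|_{k',\delta_j}\}\|_{\cV}$.
\end{proposition}

\begin{proof}
Let $f=\sum f_i$ be as in Definition \ref{D:spaces}, and put $g_i=2^{is}|f_i|_{k,\delta_i}$. For $i\ge j$, we use $|D_jf_i|_{k',\delta_j}\lesssim\cT_j|f_i|$. For $i<j$, \eqref{E:cancel} gives $|D_jf_i|_{k',\delta_j}\lesssim2^{(i-j)k}\cT_j|f_i|_{k,\delta_i}$. Thus
\[
2^{js}|D_jf|_{k',\delta_j}\lesssim\cT_j\Big(\sum_i2^{-|i-j|\min\{s,k-s\}}g_i\Big).
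\]
By \eqref{E:FS}, the right side of the claimed equivalence is bounded by the left. Conversely, $f=\sum D_jf$ is an admissible decomposition with $k'$ in place of $k$. As $k,k'>s$ are arbitrary, all these norms are equivalent.
\end{proof}

We record four consequences.
\begin{itemize}
\item $Z_i$ maps $\sA^s$ to $\sA^{s-d_i}$ if $s>d_i$.
\item $\|f\|_{\sA^s}\le\eta\|f\|_{\sA^{s'}}+C_\eta\|f\|_{L^p}$ if $s<s'$.
\item If $f_J\to f$ in $L^1_{\rm loc}$, then $\|f\|_{\sA^s}\lesssim\liminf\|f_J\|_{\sA^s}$. We call this the \emph{Fatou property}. The standard spaces have it as well.
\item If $\chi_J$ are dilates of a cutoff equal to $1$ near $0$, with $\chi_J\to1$, then the functions $\chi_JS_Jf\in\Cc(\XX)$ approximate $f$ and satisfy $\|\chi_JS_Jf\|_{\sA^s}\lesssim\|f\|_{\sA^s}$.
\end{itemize}

We also need the usual square function estimate; compare \cite{DJS}.

\begin{lemma}\label{L:square}
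Suppose the kernels $E_j(z,y)$, and their first derivatives along the $\delta_j^{d_i}Z_i$ in either variable, are $O(\cT_j(z,y))$. Suppose $E_j$ annihilates constants for $j\ge1$. Then $\|\{E_jf\}\|_{L^p(\ell^2)}\lesssim\|f\|_{L^p}$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
By \eqref{E:mvt}, $\int|E_i(z,y)-E_i(z,y')|\,dz\lesssim2^i\rho(y,y')$. With the cancellation of $E_j$ and Schur's test, this gives $\|E_jE_i^*\|_{L^2\to L^2}\lesssim2^{(i-j)/2}$ for $j\ge i$. The case $p=2$ follows. If the integral is restricted to $\rho(z,y)>2\rho(y,y')$, it is also $O((2^i\rho(y,y'))^{-1})$. Summing in $i$ verifies H\"ormander's kernel condition, and the same holds with the variables interchanged. Now apply the vector-valued Calder\'on--Zygmund theorem \cite{GLY}.
\end{proof}

Let $C^\theta_\rho$ be the space of bounded functions which are $\theta$-H\"older for $\rho$.

\begin{proposition}\label{P:identify}
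Let $k,k'\ge0$ be integers with $2\kappa k'\ge k$. Let $(\bE,\bB)$ be $(L^p,\sH^{k,p})$ with $1<p<\infty$, or $(C^\theta_\rho,\sB^{k+\theta}_{\infty,\infty})$ with $0<\theta<1$. Then
\[
\sum_{\deg\alpha\le k}\|Z^\alpha f\|_{\bE}\lesssim\|f\|_{\bB}\lesssim\sum_{|\beta|\le k}\|Y^\beta f\|_{\bE}+\|\partial_t^{k'}f\|_{\bE}.
\]
\end{proposition}

\begin{proof}
For the second inequality, use \eqref{E:cancel} with $2k+k'+1$ in place of $k$. Expand $(\delta_jZ)^\alpha$ into terms $(\delta_jY)^\beta(\delta_j^{2\kappa}\partial_t)^a$, where $|\beta|+a\ge|\alpha|$. If $|\beta|>k$, absorb all derivatives except the last $k$ of the $Y$'s into the smoothing family. If instead $a>k'$, absorb all except $\partial_t^{k'}$. In both cases the new family annihilates constants. The remaining terms have $|\alpha|\le k+k'$, and so carry a factor $\delta_j^{k+1}$. Therefore, for each word $\alpha'$,
\[
2^{jk}(\delta_jZ)^{\alpha'}D_jf=\sum_{|\beta|=k}E_{j,\beta}Y^\beta f+E_j'\partial_t^{k'}f+\delta_jE_j''f,
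\]
with smoothing families satisfying $E_{j,\beta}1=E_j'1=0$. For $\bE=L^p$, apply Lemma \ref{L:square}. For $\bE=C^\theta_\rho$, each term is $O(\delta_j^\theta)$.

For the first inequality, we use the mapping property of the $Z_i$ recorded above. It remains to show that $\sB^\theta_{\infty,\infty}\subseteq C^\theta_\rho$ and that $Z_i$ maps $\sH^{d_i,p}$ to $L^p$. The former follows by summing the bounds $|f_j(z)-f_j(y)|\lesssim\delta_j^\theta\min\{1,2^j\rho(z,y)\}$, which come from \eqref{E:mvt}.

For the latter, let $f=\sum f_j$; by weak compactness we may assume that the sum is finite. Put $F_j(\tau)=f_j(e^{\tau Z_i}z)$ for $0<\tau<1$. Then $\sum_{l\le2}|(2^{-jd_i}\partial_\tau)^lF_j|\le|f_j|_{2,\delta_j}(e^{\tau Z_i}z)$. The description of the standard spaces in Section \ref{S:spaces}, applied to $H^{1,p}(0,1)$, gives
\[
\Big\|\sum_jF_j'\Big\|_{L^p(0,1)}\lesssim\big\|\{2^{jd_i}|f_j|_{2,\delta_j}(e^{\tau Z_i}z)\}\big\|_{L^p((0,1);\ell^2)}.
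\]
If $i\ne1$, the flow consists of diffeomorphisms of $\XX$ with Jacobians comparable to $1$, and we integrate the $p$th power in $z$. If $i=1$, we use the same inequality on the half-lines $\tau=x_n>0$, and integrate in $(t,x')$.
\end{proof}

\section{Estimates for the resolvent}\label{S:res}

Let $L$ be the m-sectorial operator of $(\fa,V)$ on $L^2(\HH,\sigma\,dx)$, and let $P=\partial_t+L$. For large real $\lambda$, sectoriality gives $\|(i\tau+L+\lambda)^{-1}\|\lesssim(\lambda+|\tau|)^{-1}$. By the Fourier transform in $t$, the resolvent $R_\lambda=(P+\lambda)^{-1}$ maps $L^2(\XX)$ onto $H^1(\R;L^2)\cap L^2(\R;\Dom(L))$, and its norm on $L^2$ is $O(\lambda^{-1})$.

After the reflection $t\mapsto-t$, the adjoint of $R_\lambda$ in $L^2(\sigma\,dt\,dx)$ is the resolvent of the model problem with the adjoint form. So everything below also applies to the adjoint.

\begin{proposition}\label{P:res}
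Fix a sufficiently large $\lambda_0$, and put $\lambda_j=\lambda_02^{2\kappa j}$. The following hold uniformly for $j\ge0$ and $\lambda_j\le\lambda\le\lambda_{j+1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $k,l$ there is $k'$ with $|(\lambda R_\lambda)^lf|_{k,\delta_j}\lesssim\cT_j|f|_{k',\delta_j}$ for $f\in\Cc(\XX)$.
\item For each $k$ there is $\ell\ge1$ such that the kernel of $(\lambda R_\lambda)^{\ell+1}$ satisfies
\[
|(\delta_jZ_z)^\alpha(\delta_jZ_y)^\beta(\lambda R_\lambda)^{\ell+1}(z,y)|\lesssim\cT_j(z,y),\qquad|\alpha|,|\beta|\le k.
\]
\end{enumerate}
\end{proposition}

The proof combines local regularity with off-diagonal decay.

\subsection{Local estimates at every scale}

Our input from \cite{S3} is the following quantitative statement.

\begin{theorem}[Street {\cite[Theorem 7.4 and Corollary 8.3]{S3}}]\label{T:street}
Let $I$ be $Q^n_\ge(1)$ or $Q^n(1)$. Suppose that data as in Definition \ref{D:model} are given on $I$, and that \eqref{E:garding} holds for those $f\in V$ with compact support in $I$. Put $U=(-1,1)\times I$ and $U'=U\cap\overline{\bQ(1/4)}$. For each $k$ there are $k_1$ and $C$ with the following properties.
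\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Pu_i=u_{i+1}$ weakly on $U$ for $0\le i<k_1$, then $\|u_0\|_{C^k(U')}\le C\sum_{i\le k_1}\|u_i\|_{L^2(U)}$.
\item If $Pu_0=u_1$ weakly on $U$, then $\|u_0\|_{C^k(U')}\le C(\|u_1\|_{C^{k_1}(U)}+\|u_0\|_{L^2(U)})$.
\end{enumerate}
The integer $k_1$ depends only on $k,n,m,\kappa$. The constant $C$ depends only on these, on $r$ and $M$, on the constants in \eqref{E:garding}, on bounds for finitely many derivatives of $Y_l$, $a_{\alpha,\beta}$, and $\sigma^{\pm1}$, and on a lower bound for the largest determinant formed from the commutators of length at most $m$.
\end{theorem}

To match this with \cite[Assumption 7.2]{S3}, take the set $\mathcal D_1$ there to consist of all weak solutions on $\R\times I$ (with any right side) which vanish for large $|t|$. An operator as in \ref{A4} maps $\mathcal D_1$ to compactly supported elements of $L^2(\R;V)$, since it preserves the condition $\gamma u\in\Sigma$. The coercivity and the integration by parts required there are thus \eqref{E:garding} and the definition of a weak solution. After a cutoff in $t$, (a) and (b) are the cited estimates for a high power and for the first power of $P$, followed by the Sobolev embedding theorem. Note that $C$ does not depend on $\Sigma$.

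\begin{lemma}\label{L:local}
There is $C_0$ with the following property. Let $z\in\XX$, $0<\delta\le1$, $0\le\lambda\lesssim\delta^{-2\kappa}$, and $B=B(z,C_0\delta)$. If $\delta^{2\kappa}(P+\lambda)u_i=u_{i+1}$ weakly on $B$ for $0\le i<k_1$, then $u_0$ is $C^k$ near $z$, and
\begin{equation}\label{E:loca}
|u_0|_{k,\delta}(z)\lesssim|B|^{-1/2}\sum_{i\le k_1}\|u_i\|_{L^2(B)}.
\end{equation}
If the equation holds for $i=0$ and $u_1$ is smooth, then $u_0$ is smooth near $z$, and
\begin{equation}\label{E:locb}
|u_0|_{k,\delta}(z)\lesssim\sup_B|u_1|_{k_1,\delta}+|B|^{-1/2}\|u_0\|_{L^2(B)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=(t_0,x',x_n)$. Multiplying the $u_i$ by $e^{\lambda(t-t_0)}$ reduces us to $\lambda=0$.

If $x_n<\delta/4$, pull back by $\Phi=\Phi_{(t_0,x',0),\delta}$, for which $z=\Phi(0,0,x_n/\delta)$. The operator $\delta^{2\kappa}P$ becomes the operator on the half-cube with data
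\[
\Phi^*(\delta Y_l),\qquad\delta^{2\kappa-|\alpha|-|\beta|}h\,(a_{\alpha,\beta}\circ\Phi),\qquad h\,(\sigma\circ\Phi),\qquad\{(\delta^le_l)_{l<\kappa}:e\in\Sigma\}.
\]
By Lemma \ref{L:charts} and \eqref{E:gardingscaled}, Theorem \ref{T:street} applies with constants independent of $z$ and $\delta$. If $x_n\ge\delta/4$, use $\Phi_{z,\delta/4}$ and the interior case of that theorem.
\end{proof}

\subsection{Off-diagonal decay}

The next lemma uses Davies' conjugation method \cite{Da}. Given $\delta$, put
\[
\omega_z(y)=(1+\rho(z,y)/\delta)^{-3n_0-2},\qquad\Av f(z)=|B(z,\delta)|^{-1/2}\|\omega_zf\|.
\]

\begin{lemma}\label{L:weight}
If $\lambda_0$ is large, $0<\delta\le1$, and $\lambda\ge\lambda_0\delta^{-2\kappa}$, then $\Av(\lambda R_\lambda f)\lesssim\Av f$ for $f\in L^2(\XX)$.
\end{lemma}

\begin{proof}
We first replace $\omega_z$ by a smooth weight which respects the boundary conditions. Choose a maximal $c\delta$-separated set $\{z_i\}\subseteq\XX$, with $c$ so small that the sets $\Phi_{z_i,\delta}(\bQ(1/2))$ cover $\XX$. Let $\chi_i\ge0$ be the push-forward of a product of one-dimensional bump functions, equal to $1$ on $\bQ(1/2)$ and supported in $\bQ(1)$. For the last factor, choose between two fixed bump functions whose derivatives have disjoint supports, so that $\partial_{x_n}\chi_i=0$ near $x_n=0$.

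The $\chi_i$ have bounded overlap. So $\omega=\sum_i\omega_z(z_i)\chi_i$ satisfies $\omega\approx\omega_z$ and $|\omega|_{\kappa,\delta}\lesssim\omega$, and multiplication by $\omega$ preserves $L^2(\R;V)$.

Let $g=\omega R_\lambda f$. Test the equation for $R_\lambda f=\omega^{-1}g$ against $\omega g$. For each $t$, the Leibniz rule gives
\[
\delta^{2\kappa}|\fa(\omega g,\omega^{-1}g)-\fa(g,g)|\lesssim\|g\|_{\kappa,\delta}\|g\|_{\kappa-1,\delta}.
\]
By \eqref{E:gardingscaled} and Lemma \ref{L:basic}(i), it follows that $\Real\fa(\omega g,\omega^{-1}g)\ge-C\delta^{-2\kappa}\|g\|^2$. Since $\sigma$ does not depend on $t$, we also have $|\Real\langle\omega g,\sigma\partial_t(\omega^{-1}g)\rangle|\lesssim\delta^{-2\kappa}\|g\|^2$ on $\XX$. Hence
\[
\lambda\|g\|^2\le C\delta^{-2\kappa}\|g\|^2+C\|g\|\,\|\omega f\|,
\]
and it suffices to take $\lambda_0\ge2C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:res}]
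Let $\delta=\delta_j$ and $T=\lambda R_\lambda$. Then $\delta^{2\kappa}(P+\lambda)T=\lambda\delta^{2\kappa}\approx1$. By Lemma \ref{L:weight}, $\Av(T^if)\lesssim\Av f$ for each $i$.

(i) Applying \eqref{E:locb} $l$ times gives, for some $k''$,
\[
|T^lf|_{k,\delta}(z)\lesssim\sup_{B(z,lC_0\delta)}|f|_{k'',\delta}+\Av f(z).
\]
Put $k'=k''+n+2$. By \eqref{E:sob} and doubling,
\[
|f|_{k'',\delta}(y)\lesssim(1+\rho(z,y)/\delta)^{2n_0+2}\,\big(\cT_j|f|_{k',\delta}\big)(z),\qquad y\in\XX.
\]
This bounds both terms, since $\int(1+\rho(z,y)/\delta)^{-2n_0}dy\lesssim|B(z,\delta)|$.

(ii) By \eqref{E:loca}, there is $l\ge1$ with $|T^lf|_{k+1,\delta}\lesssim\Av f$ for all $f\in L^2$. The Riesz representation theorem gives $T^lf(z)=\int F(z,y)f(y)\,dy$, where $z\mapsto F(z,\cdot)\in L^2$ is $C^k$ and
\[
\|\omega_z^{-1}(\delta Z_z)^\alpha F(z,\cdot)\|\lesssim|B(z,\delta)|^{-1/2},\qquad|\alpha|\le k.
\]
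The same holds for the adjoint of $T^l$. By the Cauchy--Schwarz inequality, the indicated derivatives of the kernel of $T^lT^l$ are at most a constant times
\[
|B(z,\delta)|^{-1/2}|B(y,\delta)|^{-1/2}\sup(\omega_z\omega_y)\lesssim\cT_j(z,y).
\]
Take $\ell=2l-1$.
\end{proof}

\section{Estimates in the adapted spaces}\label{S:adapted}

Let $G=R_{\lambda_0}$.

\begin{proposition}\label{P:adapted}
$G$ is an integral operator, bounded on $L^p(\XX)$ for $1\le p\le\infty$. It is bounded
\begin{enumerate}[label=\textup{(\roman*)}]
\item from $\sA^s$ to $\sA^{s+2\kappa}$, for $s>0$;
\item from $L^p$ to $\sH^{2\kappa,p}$, for $1<p<\infty$;
\item from $L^p$ to $\sB^{2\kappa}_{p,\infty}$, for $1\le p\le\infty$.
\end{enumerate}
Moreover, $\|Gf\|_{\sH^{s+2\kappa,p}}\lesssim\|f\|_{\sH^{s,p}}$ for all $s\in\R$, $1<p<\infty$, and $f\in L^2$.
\end{proposition}

\begin{proof}
Fix a large integer $k$, and let $\ell$ be as in Proposition \ref{P:res}(ii), with $k+1$ in place of $k$. Put
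\[
U_j=\sum_{l=1}^{\ell}(\lambda_j-\lambda_0)^{l-1}R_{\lambda_j}^l,\qquad K_j=\ell\int_{\lambda_j}^{\lambda_{j+1}}(\lambda-\lambda_0)^{\ell-1}R_\lambda^{\ell+1}\,d\lambda.
\]
Taylor's formula for $\lambda\mapsto R_\lambda$ about $\lambda_j$ reads
\begin{equation}\label{E:taylor}
G=U_j+\sum_{i<j}K_i.
\end{equation}
Both $U_j$ and $K_j$ have norm $O(\delta_j^{2\kappa})$ on $L^2$. By Proposition \ref{P:res}, for some $k'$ and all $|\alpha|,|\beta|\le k+1$,
\begin{equation}\label{E:UK}
|U_jf|_{k,\delta_j}\lesssim\delta_j^{2\kappa}\cT_j|f|_{k',\delta_j},\qquad|(\delta_jZ_z)^\alpha(\delta_jZ_y)^\beta K_j(z,y)|\lesssim\delta_j^{2\kappa}\cT_j(z,y).
\end{equation}
Letting $j\to\infty$ in \eqref{E:taylor} gives $G=\sum_jK_j$. This proves the first assertion and (iii).

For (i) and (ii), the approximations $\chi_JS_Jf$ and the Fatou property allow us to assume $f\in\Cc(\XX)$. Apply \eqref{E:taylor} to $D_jf$ and sum over $j\le J$, to get
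\[
GS_Jf=\sum_{j\le J}\big(U_jD_jf+K_j(S_J-S_j)f\big).
\]
Letting $J\to\infty$ in $L^2$, we obtain
\begin{equation}\label{E:key}
Gf=\sum_{j\ge0}u_j,\qquad u_j=U_jD_jf+K_j(1-S_j)f.
\end{equation}
Since $(1-S_j)f=\sum_{i>j}D_if$, the bounds \eqref{E:UK} give
\[
2^{j(s+2\kappa)}|u_j|_{k,\delta_j}\lesssim\cT_j\Big(\sum_{i\ge j}2^{(j-i)s}\,2^{is}|D_if|_{k',\delta_i}\Big).
\]
For $s>0$, \eqref{E:FS} and Proposition \ref{P:LP} now prove (i).

For (ii), consider the families $(\delta_jZ)^\alpha D_j$ with $|\alpha|\le k'$, and $2^{2\kappa j}(\delta_jZ)^\alpha K_j(1-S_j)$ with $|\alpha|\le k$. They satisfy the kernel bounds of Lemma \ref{L:square}. They annihilate constants for $j\ge1$, because $S_j1=1$. That lemma, with \eqref{E:UK} and \eqref{E:FS}, gives $\|\{2^{2\kappa j}|u_j|_{k,\delta_j}\}\|_{L^p(\ell^2)}\lesssim\|f\|_{L^p}$, which is (ii).

It remains to treat $s<0$. Approximating $g$ by $\chi_JS_Jg$ shows that
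\begin{equation}\label{E:pair}
|\langle g,f\rangle|\lesssim\|g\|_{\sH^{-s,p'}}\|f\|_{\sH^{s,p}},\qquad f,g\in L^2.
\end{equation}
For $s\le-2\kappa$, the estimate therefore follows from (i) and (ii) for the adjoint of $G$.

For $-2\kappa<s<0$, use the decomposition $Gf=\sum K_jf$. We must bound $\{E_jf\}$ in $L^p(\ell^2)$, where $E_j=2^{j(s+2\kappa)}(\delta_jZ)^\alpha K_j$ and $|\alpha|\le k$. For a finite sequence $g_j\in\Cc(\XX)$, \eqref{E:UK} gives $2^{-js}|E_j^*g_j|_{k,\delta_j}\lesssim\cT_j|g_j|$. By Definition \ref{D:spaces} and \eqref{E:FS},
\[
\Big\|\sum_jE_j^*g_j\Big\|_{\sH^{-s,p'}}\lesssim\|\{g_j\}\|_{L^{p'}(\ell^2)}.
\]
The required bound follows from \eqref{E:pair} by duality.
\end{proof}

\section{Estimates in the standard spaces}\label{S:std}

Put $\epsilon=2\kappa/m$.

\begin{proposition}\label{P:std}
$G$ is bounded from $B^s_{p,q}(\XX)$ to $B^{s+\epsilon}_{p,q}(\XX)$ for $s>0$ and $1\le p,q\le\infty$. Moreover, $\|Gf\|_{H^{s+\epsilon,p}}\lesssim\|f\|_{H^{s,p}}$ for all $s\in\R$, $1<p<\infty$, and $f\in L^2$.
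\end{proposition}

For a multi-index $\mu=(\mu_0,\dots,\mu_n)$ in $(t,x)$, let $[\mu]=2\kappa\mu_0+\mu_1+\dots+\mu_n$. Fix a positive multiple $l$ of $2\kappa$, and put $\|f\|_{L^p_l}=\sum_{[\mu]\le l}\|\partial^\mu f\|_{L^p}$. In the next two lemmas, $A^s$ is either $H^{s,p}$ with $1<p<\infty$, or $B^s_{p,\infty}$ with $1\le p\le\infty$. Set
\[
\Theta(u)=\sum_{[\mu]\le l,\ \mu_n=0}\|\partial^\mu u\|_{A^\epsilon}.
\]
Let $f\in\Cc(\XX)$ and $u=Gf$. By Proposition \ref{P:adapted}(i) and \eqref{E:embed}, all derivatives of $u$ lie in every $L^p$. So all the norms which we absorb below are finite.

\subsection{Estimates in tangent directions}

\begin{lemma}\label{L:tangent}
$\Theta(u)\lesssim\|f\|_{L^p_l}$.
\end{lemma}

\begin{proof}
In this proof $\mu$ and $\mu'$ are multi-indices in $x'$ only. Commutation with any of $Y_0,\dots,Y_r$ preserves the class of differential operators in $x'$, with $\Cb$ coefficients, of order at most $|\mu|$. For $v\in V\cap\Cc(\HH)$, integration by parts in $x'$ therefore gives
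\begin{equation}\label{E:prolong}
\fa((-\partial)^\mu v,u)=\fa(v,\partial^\mu u)+\sum_{|\mu'|\le|\mu|}\fa_{\mu,\mu'}(v,\partial^{\mu'}u).
\end{equation}
Each $\fa_{\mu,\mu'}$ is a sum of forms $\langle Y^\alpha\,\cdot\,,cY^\beta\,\cdot\,\rangle$ with $c\in\Cb$ and $|\alpha|,|\beta|\le\kappa$. When $|\mu'|=|\mu|$, only terms with $|\alpha|+|\beta|<2\kappa$ occur.

Fix $i\ge0$ and $\eta>0$. On tuples $\mathbf v=(v_\mu)_{|\mu|\le i}$ of elements of $V$, define
\[
\mathbf a(\mathbf v,\mathbf w)=\sum_\mu\fa(v_\mu,w_\mu)+\sum_{|\mu'|\le|\mu|\le i}\eta^{|\mu|-|\mu'|}\fa_{\mu,\mu'}(v_\mu,w_{\mu'}).
\]
In the second sum, the terms of order $2\kappa$ are $O(\eta)$, and the others are controlled by Lemma \ref{L:basic}(i). For small $\eta$, the form $\mathbf a$ thus satisfies \eqref{E:garding}. It defines a model problem with a larger $M$, and with the same vector fields and $\sigma$. Let $\mathbf G$ be the operator of Proposition \ref{P:adapted} for this problem.

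Since $(-\partial)^\mu v\in V$, the left side of \eqref{E:prolong} equals $\langle v,\partial^\mu(\sigma(f-\partial_tu-\lambda_0u))\rangle$. By the density statement in Lemma \ref{L:basic}(ii), we conclude that
\[
(\eta^{|\mu|}\partial^\mu u)_{|\mu|\le i}=\mathbf G\mathbf f.
\]
Here the components of $\mathbf f$ are $\Cb$-combinations of $\partial^\mu f$ and $\partial^\mu u$ with $|\mu|\le i$, and of $\partial_t\partial^\mu u$ with $|\mu|<i$.

Let $(\bA,\bB)$ be one of the pairs in Proposition \ref{P:adapted}(i)--(iii). Write $\|g\|_{\bA;i}=\sum_{|\mu|\le i}\|\partial^\mu g\|_{\bA}$, which is zero for $i=-1$. We have shown that
\[
\|u\|_{\bB;i}\lesssim\|f\|_{\bA;i}+\|\partial_tu\|_{\bA;i-1}+\|u\|_{\bA;i}.
\]
The last term can be absorbed. Indeed, $\|g\|_{\bA}\le\eta'\|g\|_{\bB}+C_{\eta'}\|g\|_{L^p}$ for every $\eta'>0$. Since $\bB\subseteq B^\epsilon_{p,\infty}$, tangential mollification gives $\|\partial^\mu u\|_{L^p}\le\eta''\|\partial^\mu u\|_{\bB}+C_{\eta''}\|u\|_{L^p}$ for every $\eta''>0$. Finally, $\|u\|_{L^p}\lesssim\|f\|_{L^p}$. Thus
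\begin{equation}\label{E:induct}
\|u\|_{\bB;i}\lesssim\|f\|_{\bA;i}+\|\partial_tu\|_{\bA;i-1}.
\end{equation}

For the pairs (i) and (ii), $\partial_t$ maps $\bB$ to $\bA$, so induction on $i$ gives $\|u\|_{\bB;i}\lesssim\|f\|_{\bA;i}$. For the pair (iii), we bound the last term in \eqref{E:induct} by using case (i) and \eqref{E:embed}:
\[
\|\partial_tu\|_{L^p;i-1}\lesssim\|u\|_{\sB^{2\kappa+1/2}_{p,\infty};i-1}\lesssim\|f\|_{B^{1/2}_{p,\infty};i-1}.
\]
As $G$ commutes with $\partial_t$, these estimates apply to $\partial_t^af$ whenever $2\kappa a+i\le l$. Their right sides are then $O(\|f\|_{L^p_l})$, because $L^p_l\subseteq B^{l-1/2}_{p,\infty}$. The lemma follows from the embeddings $\sH^{2\kappa,p}\subseteq H^{\epsilon,p}$ and $\sB^{2\kappa}_{p,\infty}\subseteq B^\epsilon_{p,\infty}$.
\end{proof}

\subsection{Normal derivatives}

\begin{lemma}\label{L:normal}
$\|u\|_{A^{l+\epsilon}}\lesssim\|f\|_{L^p_l}+\Theta(u)$.
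\end{lemma}

\begin{proof}
We first recall an inequality for functions $w$ on $\R^{1+n}$: for every $\eta>0$,
\begin{equation}\label{E:mixed}
\|\partial^\mu w\|_{A^\epsilon}\le\eta\|w\|_{A^{l+\epsilon}}+C_\eta\Theta(w),\qquad[\mu]\le l,\quad\mu_n<l.
\end{equation}
In the Sobolev case, the multiplier theorem bounds $\|\partial^\mu w\|_{L^p}$ by $\|\partial_{x_n}^lw\|_{L^p}$ and the $L^p$ norms of the derivatives appearing in $\Theta$. A dilation in $x_n$ makes the first constant small. Apply this to $(1-\partial_t^2+\Delta_x^{2\kappa})^{\epsilon/4\kappa}w$.

In the Besov case, split the dyadic block $\Delta_jw$ as $w'+w''$ by a smooth frequency cutoff in $(t,x')$. Here $w'$ carries the frequencies of parabolic size $\lesssim\eta2^j$, and $w''$ carries those of size $\gtrsim\eta2^j$. Bernstein's inequalities give
\[
\|\partial^\mu w'\|_{L^p}\lesssim(\eta+2^{-j})2^{jl}\|\Delta_jw\|_{L^p},\qquad\|\partial^\mu w''\|_{L^p}\lesssim\eta^{-l}\sum_{[\mu']=l,\ \mu'_n=0}\|\Delta_j\partial^{\mu'}w\|_{L^p}.
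\]
The finitely many blocks with $2^{-j}>\eta$ contribute at most $C_\eta\|w\|_{A^\epsilon}$. This proves \eqref{E:mixed}.

Let $\alpha_0$ be the word with $Y^{\alpha_0}=\partial_{x_n}^\kappa$. Apply \eqref{E:garding} to $e^{i\tau x_n}g$, where $g$ is a test function in the interior, and let $\tau\to\infty$. This shows that $\Real a_{\alpha_0,\alpha_0}\ge c$ on $\HH$. So the equation $(P+\lambda_0)u=f$ can be solved for $\partial_{x_n}^{2\kappa}u$, with $\Cb$ coefficients. Differentiating it $l-2\kappa$ times in $x_n$, we get
\begin{equation}\label{E:solve}
\|\partial_{x_n}^lu\|_{A^\epsilon}\lesssim\|f\|_{A^{l-2\kappa+\epsilon}}+\sum_{[\mu]\le l,\ \mu_n<l}\|\partial^\mu u\|_{A^\epsilon}.
\end{equation}
The first term on the right is $O(\|f\|_{L^p_l})$, since $\epsilon\le2\kappa$.

Let $w$ be the extension of $u$ by a reflection of sufficiently high order. This extension commutes with derivatives in $(t,x')$, and $\partial_{x_n}^lw$ is another such extension of $\partial_{x_n}^lu$. Hence $\Theta(w)\lesssim\Theta(u)$ and $\|\partial_{x_n}^lw\|_{A^\epsilon}\lesssim\|\partial_{x_n}^lu\|_{A^\epsilon}$. By \eqref{E:solve} and \eqref{E:mixed},
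\[
\|w\|_{A^{l+\epsilon}}\approx\sum_{[\mu]\le l}\|\partial^\mu w\|_{A^\epsilon}\lesssim\|f\|_{L^p_l}+\eta\|w\|_{A^{l+\epsilon}}+C_\eta\Theta(u).
\]
Taking $\eta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:std}]
Every element of $L^p_l$ is the limit, in $L^p$ (boundedly a.e.\ if $p=\infty$), of elements of $\Cc(\XX)$ with comparable $L^p_l$ bounds. The two lemmas and the Fatou property therefore show that
\[
G:L^p_l\to H^{l+\epsilon,p}\quad(1<p<\infty),\qquad G:L^p_l\to B^{l+\epsilon}_{p,\infty}\quad(1\le p\le\infty).
\]
For $l=0$, these hold by Proposition \ref{P:adapted} and \eqref{E:embed}. Real interpolation in the second family gives the Besov estimates. Complex interpolation in the first gives the Sobolev estimates for $s\ge0$. The same result for the adjoint gives $s\le-\epsilon$ by duality. Complex interpolation between $s=-\epsilon$ and $s=0$, which commutes with duality for these reflexive spaces, gives the remaining values.
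\end{proof}

\section{Completion of the proof of Theorem \texorpdfstring{\ref{T:main}}{3.2}}

It remains to localize. The next lemma is the reason that no intermediate powers of $\sP$ appear in \eqref{E:main}.

\begin{lemma}\label{L:null}
In a model problem, let $U'\Subset U\Subset\XX$ be relatively open. Suppose $(P+\lambda_0)h_i=h_{i+1}$ weakly near $\overline U$ for $0\le i<N$, and $h_N=0$ there. Then $\|h_0\|_{C^k(U')}\le C_k\|h_0\|_{L^1(U)}$ for every $k$.
\end{lemma}

\begin{proof}
Put $h_i=0$ for $i>N$. By Lemma \ref{L:local}, $h_0$ is smooth near $\overline U$. We may assume $k>2\kappa N$, so that $\delta^{2\kappa i}|h_i|\lesssim|h_0|_{k-1,\delta}$ for all $i$.

For $z\in U$, let $\delta=\delta(z)=c\min\{1,\rho(z,\XX\setminus U)\}$. By \eqref{E:loca} and \eqref{E:interp},
\[
|h_0|_{k,\delta}(z)\le C\sup_{B(z,C_0\delta)}|h_0|_{k-1,\delta}\le\eta\sup_{B(z,C_1\delta)}|h_0|_{k,\delta}+C_\eta\delta^{-n_0}\|h_0\|_{L^1(U)}.
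\]
Here $C_1$ is fixed, and $c$ is so small that $B(z,C_1\delta)\subseteq U$ and $\delta(y)\approx\delta(z)$ on this ball. The finite number $\Lambda=\sup_{z\in U}\delta(z)^{n_0}|h_0|_{k,\delta(z)}(z)$ thus satisfies $\Lambda\le C\eta\Lambda+C_\eta\|h_0\|_{L^1(U)}$. Take $\eta$ small, and note that $\delta(z)\gtrsim1$ on $U'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By a partition of unity, we may assume that $\supp\phi_1\subseteq U'\Subset U\Subset\R\times O$, where $O$ is as in Proposition \ref{P:model}. We may also assume that there is $\phi\in\Cc(\R\times O)$ with $\phi=1$ near $\overline U$ and $\phi\prec\phi_2$. For functions supported in $\supp\phi$, the norms of $\bA$ and $\bB$ are equivalent to those of the model problem.

Convolution in $t$ commutes with $\sP$ and is bounded on $\bA$. So, if $u^\eta$ is a mollification of $u$ in $t$ and $\eta$ is small, then
\[
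\|\phi\sP^Nu^\eta\|_{\bA}+\|u^\eta\|_{L^1(U)}\lesssim\mathcal N:=\|\phi_2\sP^Nu\|_{\bA}+\|\phi_2u\|_{L^1}.
\]
By the Fatou property, it suffices to prove $\|\phi_1u^\eta\|_{\bB}\lesssim\mathcal N$.

Put $u_i=e^{-\lambda_0t}\sP^iu^\eta$. By Proposition \ref{P:model}, $(P+\lambda_0)u_i=u_{i+1}$ weakly on $\R\times O$ for $0\le i<N$. Also $\phi u_N\in L^2$, so we may define $v_i=G^{N-i}(\phi u_N)$. Applying Proposition \ref{P:adapted} or Proposition \ref{P:std} $N$ times gives
\[
\|v_0\|_{\bB}\lesssim\|\phi u_N\|_{\bA}\lesssim\mathcal N.
\]
The functions $h_i=u_i-v_i$ satisfy the hypotheses of Lemma \ref{L:null}. Since $\bB\subseteq L^p$, we get
\[
\|\phi_1h_0\|_{\bB}\lesssim\|h_0\|_{L^1(U)}\lesssim\|u^\eta\|_{L^1(U)}+\|v_0\|_{\bB}\lesssim\mathcal N.
\]
As $\phi_1u^\eta=e^{\lambda_0t}\phi_1(v_0+h_0)$, the theorem follows.
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Proposition \ref{P:optimal}]
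By the additional hypothesis, test functions supported in the interior of $\R\times\Omega$ belong to every $\cF_N$, and $\sP$ acts on them as a differential operator. Work in the model problem at $x_0$, with $\delta=\delta_j$ small and $\Phi=\Phi_{(t_0,x_0),\delta}$.

Choose a covector $\xi$ with $\xi_l\ne0$ for some $l$, which annihilates $Z_i(x_0)$ whenever $i\ge1$ and $d_i<m$. By H\"ormander's condition, the field $\widehat X=\Phi^*(\delta^m\partial_{x_l})$ is bounded in $\Cb$. Write $\widehat X(0)=\sum_{i\ge1}b_i\widehat Z_i(0)$ with $|b|\lesssim|\widehat X(0)|$. Pushing forward and applying $\xi$ gives $\delta^m|\xi_l|\lesssim\delta^m|b|$. So $|\widehat X(0)|\gtrsim1$. Hence there is a spatial coordinate $\zeta_\iota$ with $|\widehat X\zeta_\iota|\gtrsim1$ on a cube $\bQ(a)$, where $a$ does not depend on $\delta$.

Fix $\psi\in\Cc(\bQ(a)\cap\{\zeta_n>0\})$ which equals a nonzero constant vector on some open set. Put
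\[
u_\delta=|\det d\Phi(0)|^{-1/p}\,(\zeta_\iota\psi)\circ\Phi^{-1}.
\]
Then, for every $k$,
\[
\big\||u_\delta|_{k,\delta}\big\|_{L^p}\lesssim1,\qquad\big\||\sP^Nu_\delta|_{k,\delta}\big\|_{L^p}\lesssim\delta^{-2\kappa N},\qquad\|\partial_{x_l}u_\delta\|_{L^p}\gtrsim\delta^{-m}.
\]
Using one-term decompositions in Definition \ref{D:spaces}, and \eqref{E:embed}, we get
\[
\|\sP^Nu_\delta\|_{\bA}\lesssim\delta^{-2\kappa N-ms},\qquad\|u_\delta\|_{B^\tau_{p,\infty}}\lesssim\delta^{-m\tau}\quad(\tau>0).
\]

The second bound can be reversed. For $\tau>1$, this follows from $\|\partial_{x_l}u\|_{L^p}\lesssim\|u\|_{L^p}^{1-1/\tau}\|u\|_{B^\tau_{p,\infty}}^{1/\tau}$. It then follows for all $\tau>0$ from $\|u\|^2_{B^{\tau+1}_{p,\infty}}\lesssim\|u\|_{B^\tau_{p,\infty}}\|u\|_{B^{\tau+2}_{p,\infty}}$.

We may assume $s'>0$, so that $\bB\subseteq B^{s'}_{p,\infty}$. The supports of the $u_\delta$ shrink to $(t_0,x_0)$, where $\phi_1\ne0$. Thus \eqref{E:main} gives $\delta^{-ms'}\lesssim\delta^{-2\kappa N-ms}$. Let $\delta\to0$.
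\end{proof}

\section{Proofs of the results from the introduction}

By \cite[Proposition 4.9 and Section 11]{S3}, Assumption \ref{A:intro} implies Assumption \ref{A:main} for the set $\Omega$ of the introduction. In that setting $\cQ=\QF$ on all of $\Dom(\cQ)\subseteq H_W^\kappa(\fN)$. Near a point of $\R\times\Omega$, the metric $\rho$ of the model problem is equivalent to $|t-t'|^{1/2\kappa}+\rho_W$; see \cite{NSW} in the interior and \cite{S1} at the boundary. So Proposition \ref{P:identify} transfers to $\R\times\Omega$ by a partition of unity.

\begin{proof}[Proof of Corollary \ref{C:heat}]
Apply Theorem \ref{T:main} with $N=1$ and $\bA=L^p$ or $\sB^\theta_{\infty,\infty}$. Then use Proposition \ref{P:identify}, with $k=2\kappa$ for the solution and $k=k'=0$ for the data.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C:stat} and \ref{C:gain}]
Take nonzero real functions $\eta_1\prec\eta_2\prec\eta_3$ in $\Cc(\R)$. Apply Theorem \ref{T:main} with $N=1$, $u=\eta_3(t)f(x)$, and the cutoffs $\eta_1\phi_1\prec\eta_2\phi_2$. The data is $\eta_2(t)\phi_2\sL f$, which is smooth in $t$. Cases (a) and (b), with Proposition \ref{P:identify}, give Corollary \ref{C:stat}.

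The maps $g\mapsto\eta_i(t)g(x)$ and $u\mapsto\int\eta_iu\,dt$ are bounded between the standard spaces on $\fN$ and on $\R\times\fN$. This is clear for the spaces $L^p_l$ with $2\kappa\mid l$, and follows in general by interpolation. So cases (c) and (d) give the estimates in Corollary \ref{C:gain}. Their optimality follows from the proof of Proposition \ref{P:optimal} with the variable $t$ omitted, since $\Phi$ is a product.
\end{proof}

\begin{center}
MSC 2020: 35H20, 35B65, 35B45, 35K35
\end{center}

\end{document}
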